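# An elementary proof of the zero–one law for Hamiltonicity of step-graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved a zero–one law for cycle covers and Hamilton cycles in random digraphs sampled from a step-graphon. His proof relies on the Blow-up Lemma. We give a short proof that uses only Hall's marriage theorem and elementary probability. A greedy attempt to embed a Hamilton cycle misses only a bounded number of edges in expectation, and each missing edge can be repaired by swapping two vertices. The argument also gives the limiting probabilities in the boundary case that the law leaves out.

## 1. The theorem

Let $W:[0,1]^2\to[0,1]$ be a step-graphon, not necessarily symmetric. This means that there is a partition $0=\sigma_0<\dots<\sigma_m=1$ such that $W$ has a constant value $p_{ij}$ on each rectangle $[\sigma_{i-1},\sigma_i)\times[\sigma_{j-1},\sigma_j)$. Put $x_i=\sigma_i-\sigma_{i-1}>0$ and $x=(x_1,\dots,x_m)$.

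The random digraph $G_n\sim W$ has $n$ vertices. Each independently receives a *type*, equal to $i$ with probability $x_i$. Given the types, each ordered pair $uv$ of distinct vertices is independently an edge with probability $p_{ij}$, where $i$ and $j$ are the types of $u$ and $v$.

All cycles and walks are directed. A *cycle cover* is a spanning union of vertex-disjoint cycles. A *Hamilton cycle* is a cycle cover with one cycle.

The *skeleton* $S$ is the digraph on $\{1,\dots,m\}$ whose edges are the pairs $ij$ with $p_{ij}>0$. Its loops count as cycles. For a cycle $Q$ of $S$, let $z_Q\in\{0,1\}^m$ be the indicator vector of its vertex set, and define the closed convex cone
$$
X=\Big\{\sum_Q c_Qz_Q:\ c_Q\ge0\Big\}.
$$
Consider the following conditions.

- **A:** the vectors $z_Q$ span $\mathbb R^m$.
- **B:** $x$ lies in the relative interior of $X$.
- **B′:** $x\in X$.
- **C:** $S$ is strongly connected.

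**Theorem (Chen [1]).** *Asymptotically almost surely (a.a.s.), the following hold.*

1. *If A or B′ fails, then $G_n$ has no cycle cover.*
2. *If A and B hold and C fails, then $G_n$ has a cycle cover but no Hamilton cycle.*
3. *If A, B and C hold, then $G_n$ has a Hamilton cycle.*

We prove this for an arbitrary fixed partition. In [1], each condition may be witnessed by a different partition. We deduce that formulation at the end of Section 4.

### Previous work

The cycle-cover law for symmetric step-graphons is due to Belabbas, Chen and Başar [2] and Belabbas and Chen [3]. Gao and Chen [4] settled its boundary case.

To my knowledge, the only previous proof of the full theorem is the one in [1]. Its positive part has four stages:

- modify the graphon to remove the loops of $S$, and check that A, B and C survive;
- construct the required cycles in a complete blow-up of $S$, using integral flows and induction on an ear decomposition;
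- reduce to an auxiliary undirected random graph;
- verify super-regularity and apply the Blow-up Lemma of Komlós, Sárközy and Szemerédi [5].

Two later papers are closely related. Belabbas [6] obtains cycle covers, though not Hamilton cycles, in the directed model with loops, by verifying Hall's condition in the random digraph. Garbe, Hladký and Piga [7] characterize a.a.s. Hamiltonicity of undirected graphs sampled from arbitrary symmetric graphons, using the regularity lemma and absorption.

### What is new

The contribution is the proof, and chiefly Lemma 3. That lemma works directly with directed edges and allows loops in $S$. It replaces the loop removal, the undirected reduction, the super-regularity estimates and the Blow-up Lemma by a geometric series and a vertex swap. In Lemma 2, a single merging rule replaces the ear decomposition. No result of [1] is assumed. Section 5 treats the boundary case as a by-product.

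The individual devices are classical. The merging rule is the usual step in constructing an Euler tour, and exposing random edges in several rounds is standard. The swap is that of Sauer and Spencer [8]; related switchings are used to complete embeddings in [9, 10]. Lemma 1 appears in [1, 6], and the Hall inequalities for $X$ appear in [6]. The short arguments for the negative statements are essentially those of [1, 2].

## 2. Cycles in the complete blow-up

For $y\in\mathbb Z_{\ge0}^m$, let $K(y)$ be the digraph with $y_i$ vertices of type $i$, in which $uv$ is an edge exactly when the types of $u$ and $v$ form an edge of $S$. We allow $u=v$, so a cycle cover of $K(y)$ may contain loops. In a given cycle cover, $v^-$ and $v^+$ denote the predecessor and successor of $v$.

We use Hall's theorem [11] in the following form. If every vertex set $U$ of a finite digraph has at least $|U|$ out-neighbours, then the vertices can be assigned distinct out-neighbours. Such an assignment is a permutation, so it is a cycle cover.

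**Lemma 1.** *$K(y)$ has a cycle cover if and only if $y\in X$.*

*Proof.* The types along a cycle of $K(y)$ form a closed walk in $S$, and a closed walk splits into cycles. So a cycle cover expresses $y$ as a sum of vectors $z_Q$.

Conversely, let $y=\sum_Q c_Qz_Q$ with all $c_Q\ge0$. Let $U$ be a set of vertices, $I$ the set of its types, and $J$ the set of out-neighbours of $I$ in $S$. On any cycle $Q$ of $S$, the successors of the vertices in $I$ are distinct and lie in $J$. Hence
$$
|U|\le\sum_{i\in I}y_i=\sum_Qc_Q|Q\cap I|\le\sum_Qc_Q|Q\cap J|=\sum_{j\in J}y_j .
$$
The right side is the number of out-neighbours of $U$, so Hall's theorem applies. ∎

**Lemma 2.** *Let $y\in\mathbb Z^m$ have all entries at least $2$.*

*(a) If $y\in X$, then $K(y)$ has a loopless cycle cover with at most $m$ cycles.*

*(b) Suppose that a closed walk of positive length in $S$ visits each type $i$ exactly $b_i\ge1$ times. If $y-b\in X$, then $K(y)$ has a Hamilton cycle.*

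*Proof.* Suppose that two vertices $u,v$ of the same type lie on different cycles of a cover. Replacing the edges $uu^+,vv^+$ by $uv^+,vu^+$ merges these cycles into one cycle of $K(y)$. By repeating this, we turn any cover into one in which all vertices of the same type lie on the same cycle.

For (a), apply this to the cover from Lemma 1. Each resulting cycle contains all the vertices of some type. So there are at most $m$ cycles, each of length at least $2$.

For (b), split the vertices of $K(y)$ into a $K(b)$ and a $K(y-b)$. The walk gives a single cycle covering $K(b)$, and Lemma 1 gives a cover of $K(y-b)$. Now merge. The first cycle contains a vertex of every type, so the cycle into which it is merged contains every vertex. ∎

## 3. Passing to a random subgraph

**Lemma 3.** *Fix $m$ and $p\in(0,1]$. Suppose that $y_i\ge N\ge4$ for all $i$, and let $H$ be a loopless cycle cover of $K(y)$ with at most $m$ cycles. Let $G$ contain each non-loop edge of $K(y)$ independently, with probability at least $p$. Then, for every integer $r\ge1$,*
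$$
\mathbf P(G\text{ has no subgraph isomorphic to }H)\le \frac{2m}{pr}+r\Big(1-\Big(\frac p{2r}\Big)^4\Big)^{N-3}.
$$
*Taking $r=\lceil N^{1/5}\rceil$ shows that this probability tends to $0$ as $N\to\infty$, uniformly in $y$ and $H$.*

*Proof.* A *copy* of $H$ will mean its image under a type-preserving permutation of the vertices. Every copy is a loopless cycle cover of $K(y)$. All free choices below are made by taking the first option in a fixed order.

Let $R_0,R_1,\dots,R_r$ be independent random sets of non-loop edges of $K(y)$. Each edge is put in $R_0$ with probability $p/2$, and in each other $R_t$ with probability $p/(2r)$, all independently. The union of these sets contains each edge independently with probability at most $p$. We may therefore couple the union to lie inside $G$, and it suffices to find a copy of $H$ in the union.

**Step 1: a greedy copy.** Write each cycle of $H$ as a list of types. Fill the positions with distinct vertices of the prescribed types, one list at a time, from left to right. At the start of a list, take any unused vertex of the required type. After placing a vertex $u$, fill the next position with an unused vertex $v$ of the required type, choosing one with $uv\in R_0$ whenever possible. Closing up the lists gives a copy $H_0$ of $H$.

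When $u$ is placed, no edge leaving $u$ has yet been examined. So if $k$ vertices of the next type remain unused, the chosen edge lies outside $R_0$ with probability $(1-p/2)^k$. The number $k\ge1$ is determined by the position, and each value of $k$ occurs at most once for each type. There are also at most $m$ closing edges. Therefore
$$
\mathbf E\,|E(H_0)\setminus R_0|\le m+m\sum_{k\ge1}(1-p/2)^k=\frac{2m}p .
$$
By Markov's inequality, $H_0$ has at most $r$ edges outside $R_0$, except with probability at most $2m/(pr)$.

**Step 2: one repair per round.** At the start of round $t\in\{1,\dots,r\}$, we have a copy $H_{t-1}$ determined by $R_0,\dots,R_{t-1}$. Call an edge of the current copy *missing* if it belongs to none of the sets exposed so far. If no edge is missing, we are done.

Otherwise, choose an endpoint $v$ of a missing edge. At least $N-3$ vertices $w\notin\{v^-,v,v^+\}$ have the same type as $v$. Swapping $v$ with such a $w$ gives another copy of $H$. In this copy, the edges at $v$ and $w$ are replaced by
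$$
v^-w,\qquad wv^+,\qquad w^-v,\qquad vw^+, \tag{1}
$$
and all other edges are unchanged.

As $w$ varies, all the edges listed in (1) are distinct. Indeed, edges of the first two kinds avoid $v$, those of the third kind enter $v$, and those of the fourth kind leave $v$. Edges of the first kind start at $v^-$, while those of the second do not. Within each kind, the edge determines $w$.

Now expose $R_t$, which is independent of $H_{t-1}$ and $v$. Except with probability at most $(1-(p/2r)^4)^{N-3}$, some $w$ has all four edges (1) in $R_t$. Swap $v$ with this $w$ to obtain $H_t$. This removes the chosen missing edge and creates no new one.

If Step 1 and all the rounds succeed, then no edge is missing after at most $r$ rounds. Adding the failure probabilities gives the stated bound. ∎

## 4. Proof of the theorem

Let $y_i$ be the number of vertices of type $i$ in $G_n$, so that $G_n$ is a spanning subgraph of $K(y)$. By the law of large numbers, $y/n\to x$ in probability. In particular, a.a.s. every $y_i$ is at least $N=\lfloor \frac n2\min_j x_j\rfloor$.

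**The negative statements.** By Lemma 1, a cycle cover of $G_n$ forces $y\in X$. If B′ fails, then a.a.s. $y\notin X$, because $X$ is a closed cone.

If B′ holds and A fails, choose $a\ne0$ orthogonal to $X$. Then $a\cdot y$ is a sum of $n$ independent, identically distributed variables with mean $a\cdot x=0$ and variance $\sum_i a_i^2x_i>0$. The central limit theorem gives
$$
\mathbf P(y\in X)\le\mathbf P(a\cdot y=0)\to0 .
$$
This proves part 1.

When all types occur, a Hamilton cycle of $G_n$ gives a closed walk through all of $S$. So if C fails, then a.a.s. $G_n$ has no Hamilton cycle.

**The positive statements.** Assume A and B. Then $x$ is an interior point of $X$ in $\mathbb R^m$. For every fixed vector $b$, we have $(y-b)/n\to x$ in probability, and hence
$$
y-b\in X\quad\text{a.a.s.} \tag{2}
$$

Take $b=0$. By Lemma 2(a), a.a.s. $K(y)$ has a loopless cycle cover $H$ with at most $m$ cycles. Condition on the types, fix $H$, and apply Lemma 3 with $p$ the smallest positive $p_{ij}$. It follows that $G_n$ a.a.s. has a cycle cover. This completes part 2.

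If C also holds, then $S$ is strongly connected and, by A, has an edge. So it has a closed walk of positive length through all types. Let $b$ count the visits of one such walk. By (2) and Lemma 2(b), we can a.a.s. take $H$ to be a Hamilton cycle. Lemma 3 now gives part 3. ∎

**The choice of partition.** In [1], $W$ is said to satisfy a condition if some partition does. Part 1 in that formulation follows at once from the above. For parts 2 and 3, we use a partition that satisfies B. We then need only that A and C do not depend on the partition. Here $W\ne0$, since A holds for some partition.

Any two partitions have a common refinement. So it suffices to compare $S$ with the skeleton $S'$ obtained by splitting one type $i$ into $i'$ and $i''$. Walks in $S'$ project to walks in $S$. Walks of positive length in $S$ lift to $S'$, with any prescribed lifts of their endpoints. Since $W\neq 0$, condition C says that there is a walk of positive length from every type to every type. Thus C is unchanged.

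Condition A fails exactly when some nonzero weighting of the types sums to zero on every cycle, and hence on every closed walk. Such a weighting of $S$ lifts to $S'$. Conversely, suppose that $S'$ has such a weighting. If $i$ lies on a cycle of $S$, then the two lifts of that cycle through $i'$ and through $i''$ force these types to have equal weights, so the weighting descends to $S$. If $i$ lies on no cycle, then A fails for $S$ anyway. Thus A is unchanged as well.

## 5. A by-product: the boundary case

The theorem says nothing when A and B′ hold but B fails. The same lemmas settle this case. The formula below extends the one of Gao and Chen [4] for cycle covers in the symmetric model. Chen [1] notes that their argument also applies to a directed cycle-cover example.

Since $X$ is finitely generated, we can write
$$
X=\{\xi\in\mathbb R^m: a\cdot\xi\ge0\text{ for all }a\in F\}
$$
for a finite set $F$ of nonzero vectors. Put $F_0=\{a\in F:a\cdot x=0\}$. Let $g$ be a centred Gaussian vector with covariance $\operatorname{diag}(x)-xx^{\mathsf T}$.

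**Corollary.** *If A and B′ hold, then the probability that $G_n$ has a cycle cover tends to*
$$
L=\mathbf P(a\cdot g\ge0\text{ for all }a\in F_0).
$$
*The probability that $G_n$ has a Hamilton cycle tends to $L$ if C holds, and to $0$ otherwise.*

*Proof.* Fix a vector $b$. For $a\in F\setminus F_0$, we have $a\cdot x>0$, so $a\cdot(y-b)>0$ a.a.s. By the multivariate central limit theorem, $(y-b-nx)/\sqrt n$ converges in distribution to $g$. For $a\in F_0$, we have $a\cdot(y-b)=a\cdot(y-b-nx)$. Also $a\cdot g$ has variance $\sum_i a_i^2x_i>0$, so it is almost surely nonzero. Hence $\mathbf P(y-b\in X)\to L$ for every fixed $b$.

Lemmas 1–3 show that the probability of a cycle cover is $\mathbf P(y\in X)-o(1)$. If C holds and $b$ is as in Lemma 2(b), they also give
$$
\mathbf P(y-b\in X)-o(1)\le\mathbf P(G_n\text{ has a Hamilton cycle})\le\mathbf P(y\in X).
$$
Both bounds tend to $L$. The case in which C fails was covered in Section 4. ∎

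## References

[1] X. Chen, *Hamiltonicity of step-graphons*, arXiv:2510.02074 (2025).

[2] M.-A. Belabbas, X. Chen and T. Başar, *On the H-property for step-graphons and edge polytopes*, IEEE Control Systems Letters 6, 1766–1771; arXiv:2109.08340.

[3] M.-A. Belabbas and X. Chen, *Geometric characterization of the H-property for step-graphons*, IEEE Transactions on Automatic Control; arXiv:2206.00232.

[4] W. Gao and X. Chen, *On the H-property for step-graphons: the residual case*, arXiv:2502.14853 (2025).

[5] J. Komlós, G. N. Sárközy and E. Szemerédi, *Blow-up lemma*, Combinatorica 17 (1997), 109–123.

[6] M.-A. Belabbas, *Structural stability of systems and cycle covers in random graphs*, arXiv:2610.01607 (2026).

[7] F. Garbe, J. Hladký and S. Piga, *Hamiltonicity of inhomogeneous random graphs*, arXiv:2604.00899 (2026).

[8] N. Sauer and J. Spencer, *Edge disjoint placement of graphs*, Journal of Combinatorial Theory, Series B 25 (1978), 295–302.

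[9] J. Böttcher, R. Montgomery, O. Parczyk and Y. Person, *Embedding spanning bounded degree graphs in randomly perturbed graphs*, arXiv:1802.04603 (2018).

[10] M. Anastos, M. Collares, J. Erde, M. Kang, D. Schmid and G. B. Sorkin, *Optimally building spanning graphs in semirandom graph processes*, arXiv:2509.26028 (2025).

[11] P. Hall, *On representatives of subsets*, Journal of the London Mathematical Society 10 (1935), 26–30.
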